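\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\hP}{\widehat{\mathbf{P}}}
\newcommand{\hE}{\widehat{\mathbf{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\w}{\overline{w}}
\newcommand{\z}{\overline{z}}
\newcommand{\q}{\tilde{q}}
\newcommand{\p}{\partial}
\newcommand{\state}{\mathcal{X}}
\newcommand{\og}{\overline{\gamma}}
\newcommand{\ball}{\mathcal{B}}
\newcommand{\cball}{\overline{\mathcal{B}}}
\newcommand{\sep}{\mathsf{Sep}}
\newcommand{\wiener}{\mathcal{W}}
\newcommand{\curves}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}

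\begin{document}

\title[Regeneration for non-intersecting Brownian paths]{Regeneration and
fast convergence for non-intersecting 3-dimensional Brownian paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lawler and Vermesi proved that two Brownian paths in $\R^3$,
conditioned to avoid each other, approach an invariant measure
exponentially fast, uniformly in the initial configuration. We give a
short, self-contained proof in which their coupling is replaced by one
regeneration event and a renewal inequality.
\end{abstract}

\maketitle

\section{Introduction}

Let $W^1,W^2$ be independent Brownian motions in $\R^3$ with distinct
starting points. Their paths meet almost surely \cite{DEK}. The chance
that they reach distance $e^n$ without meeting is $e^{-\xi n+o(n)}$,
where $\xi$ is the \emph{intersection exponent} \cite{BL}, and the cut
points of a Brownian path form a set of dimension $2-\xi$ \cite{Lcut}.

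Near a cut point, the path should look like two Brownian motions
conditioned never to meet. Lawler gave a meaning to this singular
conditioning in \cite{Linvar} for the plane and in \cite{StrictConc}
for dimensions two and three. Lawler and Vermesi \cite{LV} then showed
that, in dimension three, the conditioned paths converge to their
invariant measure at an exponential rate. Their proof goes through a
separation lemma, up-to-constants estimates, and a coupling. For
related later work, see \cite{Shi} on random walks, \cite{GLLLL} on
analyticity of the exponents, and \cite{GLL} on loop soups.

This paper gives a simpler proof of the theorem of \cite{LV}. We assign
to each path a large ball, the two balls overlapping around the origin.
Suppose that each path stays in its own ball until a marked time, that
its position is then uniform on a fixed sphere, and that it never
visits the other ball afterwards. On this event the past cannot
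interfere with the future, so the law of the future is \emph{exactly}
independent of the initial configuration. We show that, given
non-intersection, the event has probability bounded below, and that its
failure is detected after a number of scales with an exponential tail.
A renewal inequality then gives the theorem.

This removes the coupling of \cite{LV}, together with its classes of
good and nice configurations, its comparison of densities, and its
auxiliary Markov chain. A second simplification is in the lower bound
for the probability of the event. Any two points can be carried to any
other two by a similarity, so we need not locate the starting points
that maximize the non-intersection probability. The thin cones and the
gluing construction used at those points in \cite{LV} are replaced by
the inequality $\frac49+\frac49<1$.

Several ideas are borrowed. The separation lemma is due to Lawler
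\cite{Lcut,StrictConc}; see also \cite{LV} and the appendix of
\cite{GPS}. We prove it in full by his mechanism, organized as a single
sum. Restarting a path when it hits an obstacle, and the final passage
from ratios of probabilities to their asymptotics, are taken from
\cite{LV}. Extracting a common part from a family of laws with an extra
random variable is the splitting method of \cite{AN,Num}. Regeneration
on an event of no return is familiar from random walks in random
environment \cite{SZ}. For minorization arguments for conditioned
Markov processes, see \cite{CV}; the criterion there does not apply
directly, because different initial paths give mutually singular laws.
No result of these papers is used in the proof.

\section{Main result}

\subsection{Preliminaries}

We mostly keep the notation of \cite{LV}. We write $\ball_n$ for the
open ball of radius $e^n$ centered at $0$, and $B(x,r)$ for the closed
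ball of radius $r$ centered at $x$. The first time $W^j$ is on
$\p\ball_n$ is $T^j_n$. Indices are real unless we say otherwise. The
letters $c,C$ denote positive finite constants that may change from
line to line and never depend on the paths or the indices.

Apart from the strong Markov property and invariance under
similarities, we use three textbook facts about Brownian motion in
$\R^3$ (see, e.g., \cite{MP}).
\begin{itemize}
\item[(B1)] Started at $w$ with $|w-x|\ge r$, it hits $B(x,r)$ with
probability $r/|w-x|$. In particular it does not hit points.
\item[(B2)] Started inside $B(x,r)$, it leaves this ball in mean time at
most $r^2$, and the exit point has a density with respect to the uniform
probability on the sphere. If it starts in $B(x,r/2)$, the Poisson
formula shows that this density is at least $(3/4)/(3/2)^3>1/5$.
\item[(B3)] Wiener measure charges every nonempty open set of continuous
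paths on $[0,1]$ started at $0$.
\end{itemize}

\begin{lemma}[Following a curve]\label{tube}
Given $L,\delta>0$, there are $c,\alpha>0$ with the following property.
If $\phi:[0,\infty)\to\R^3$ is $L$-Lipschitz, $W$ is a Brownian motion
from $\phi(0)$, and $0<\epsilon\le b$, then
\[
\Prob\bigl\{|W(t^2)-\phi(t)|\le\delta(\epsilon\vee t)
\text{ for } 0\le t\le b\bigr\}\ge c\,(\epsilon/b)^\alpha .
\]
\end{lemma}

\begin{proof}
By scaling, take $\epsilon=1$. Put $Z(t)=W(t^2)-\phi(t)$, $t_0=0$, and
$t_i=2^{i-1}$ for integers $i\ge1$. Let $E_i$ be the event that
$|Z(t)-Z(t_{i-1})|\le\delta t_i/4$ on $[t_{i-1},t_i]$. These events are
independent. After Brownian scaling by $t_i$, the event $E_i$ asks a
Brownian motion to stay within $\delta/4$ of a function that vanishes at
$0$ and is $\frac12$-H\"older with constant $L$, for at most unit time.
Such functions form a compact family, so (B3) gives
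$\Prob(E_i)\ge p(L,\delta)>0$. On $E_1\cap\dots\cap E_i$ we have
$|Z(t)|\le\delta t_i/2\le\delta(1\vee t)$ for $t\in[t_{i-1},t_i]$.
It suffices to impose the first $1+\lceil\log_2b\rceil$ events.
\end{proof}

\subsection{Intersection exponent}

Let $A_n$ be the event that $W^1[0,T^1_n]$ and $W^2[0,T^2_n]$ are
disjoint, and let $q_n(\w)=\Prob^{\w}(A_n)$ be its probability for
starting points $\w=(w_1,w_2)\in\cball_n^2$. For $n\ge0$ let $\q_n$ be
the supremum of $q_n(\w)$ over $\cball_0^2$, and set $\q_n=1$ for $n<0$.
Then $\q_n$ is nonincreasing, $\q_0=1$, and by scaling
\begin{equation}\label{scale}
\sup\{q_n(\w):\w\in\cball_m^2\}=\q_{n-m},\qquad m\le n.
\end{equation}

Erasing initial pieces of the paths cannot create an intersection. Thus,
if $\rho^j$ is a stopping time for $W^j$, and $Z\ge0$ is determined by
the two stopped paths and vanishes unless $\rho^j\le T_n^j$ for both
$j$, then
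\begin{equation}\label{restart}
\E[Z;A_n]\le\E\bigl[Z\,q_n\bigl(W^1(\rho^1),W^2(\rho^2)\bigr)\bigr].
\end{equation}
We refer to this as \emph{restarting} the paths. It shows that the
supremum defining $\q_n$ may be restricted to the unit sphere, and that
$\q_{m+n}\le\q_m\q_n$ for $m,n\geq 0$. The intersection exponent is
\[
\xi=-\lim_{n\to\infty}n^{-1}\log\q_n .
\]

\subsection{Notation and definitions}

Let $\curves$ be the set of continuous curves of finite duration that
start at $0$, never return there, and end on first reaching
$\p\ball_0$. Let $\state$ consist of the pairs
$\og=(\gamma^1,\gamma^2)\in\curves^2$ whose traces meet only at $0$.
For $k\ge0$, the map $\pi_k$ erases the part of each curve that precedes
its first visit to $\p\ball_{-k}$, and resets the clock to zero. Spaces
of curves carry their Borel $\sigma$-algebras.

Given $\og\in\state$, start $W^j$ at the endpoint of $\gamma^j$. Append
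$W^j[0,T^j_n]$ to $\gamma^j$, and scale space by $e^{-n}$ and time by
$e^{-2n}$. Call the resulting pair $\og_n$, and set
\[
A_n(\og)=\{\og_n\in\state\},\qquad q_n(\og)=\Prob[A_n(\og)].
\]
Note that $A_n(\og)\subset A_n$. Let $\mu_n(\og)$ be the law of $\og_n$
given $A_n(\og)$; Lemma~\ref{seplemma} will show that $q_n(\og)>0$.

Let $\F_m$ be generated by the Brownian motions up to times
$T^1_m,T^2_m$ and by an independent variable $\chi$, uniform on $[0,1]$.
The process $(\og_n)$ is Markov. In particular,
\begin{equation}\label{markov}
q_n(\og)=\E[q_{n-m}(\og_m);A_m(\og)]\le q_m(\og)\,\q_{n-m},
\qquad 0\le m\le n .
\end{equation}

Let $\wiener$ be the law of two independent Brownian motions from $0$
stopped on $\p\ball_0$. A probability measure $\nu$ on $\state$ is a
\emph{$\wiener$-probability measure} if $\pi_k\nu\ll\pi_k\wiener$ for
every $k\ge0$. We write $\nu[f]=\int f\,d\nu$ and
$\|\mu-\mu'\|=\sup_F|\mu(F)-\mu'(F)|$.

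\subsection{Results}

\begin{theorem}\label{main1}
There are a $\wiener$-probability measure $\nu$ on $\state$, a bounded
function $Q:\state\to(0,\infty)$, and constants $\beta>0$, $C<\infty$
such that, for all $\og\in\state$, $n\ge1$ and $0\le k\le n$,
\begin{align}
|e^{\xi n}q_n(\og)-Q(\og)|&\le C\,Q(\og)\,e^{-\beta n},\label{mainQ}\\
\|\pi_k\mu_n(\og)-\pi_k\nu\|&\le C\,e^{-\beta(n-k)}.\label{mainnu}
\end{align}
\end{theorem}

Since $Q$ is bounded, the case $k=n/2$ gives the main theorem of
\cite{LV}. We first obtain the projections of $\nu$.

\begin{theorem}\label{main2}
There are probability measures $\nu_k$, $k\ge0$, and constants
$\beta\in(0,1/2]$, $C<\infty$ such that, for all $\og\in\state$ and
$0\le k\le n$,
\[
\|\pi_k\mu_n(\og)-\nu_k\|\le C\,e^{-\beta(n-k)} .
\]
\end{theorem}

Section~\ref{sec:est} constructs the regeneration event and bounds its
probability. Theorem~\ref{main2} is proved in Section~\ref{sec:renewal},
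and Theorem~\ref{main1} is deduced from it in Section~\ref{sec:inv}.

\section{Up-to-constants estimates}\label{sec:est}

We fix the geometry once and for all. With $u=(1,0,0)$, let
\[
z_1=60u,\qquad z_2=-60u,\qquad U_j=B(z_j/2,40),\qquad V_j=B(z_j,10).
\]
Then
\[
\cball_2\subset B(0,10)\subset U_j\subset B(0,70)\subset\ball_6,
\qquad V_j\subset U_j\setminus U_{3-j}.
\]

\subsection{Separation lemma}

Fix $\og\in\state$, and let $\sigma^j$ be the first time $W^j$ hits
$B(z_j,5)$. Let $\sep$ be the event that $\sigma^j<\infty$ and
$W^j[0,\sigma^j]\subset U_j$ for $j=1,2$, and that
\[
\bigl(\gamma^1\cup W^1[0,\sigma^1]\bigr)\cap
\bigl(\gamma^2\cup W^2[0,\sigma^2]\bigr)=\{0\}.
\]

\begin{lemma}[Separation lemma]\label{seplemma}
For all $\og\in\state$ we have $\Prob(\sep)\ge c\,q_1(\og)$. Moreover,
$q_n(\og)>0$ for all $n$.
\end{lemma}

The proof compares two estimates for the quantity
\[
D_s=\min_{j=1,2}\dist\bigl(W^j(T^j_s),\Gamma_s^{3-j}\bigr),
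\qquad\text{where }\Gamma^j_s=\gamma^j\cup W^j[0,T^j_s].
\]

\begin{lemma}\label{steer}
Let $\delta=1/60$. There are $p\in(0,1)$ and $c,\alpha>0$ such that, for
$0\le s\le1/2$ and $0<h\le1$, the following hold on $A_s(\og)$:
\begin{itemize}
\item[(a)] $\Prob\{D_{s+h}\ge\delta h\mid\F_s\}\ge p$;
\item[(b)] $\Prob(\sep\mid\F_s)\ge c\,h^\alpha$ if $D_s\ge\delta h$.
\end{itemize}
\end{lemma}

\begin{proof}
Condition on $\F_s$, and put $r=e^s<2$ and $w_j=W^j(T^j_s)$. We steer the
paths along the curves $\phi_j(t)=(r+t)\theta_j(t)$, where the unit
vectors $\theta_j(t)$ start at $w_j/r$ and move as follows. During
$[0,1]$ they move apart at constant speed along a great circle, becoming
antipodal at time $1$. During $[1,2]$ they turn together, remaining
antipodal, to $u$ and $-u$. After that they rest. Speeds at most $\pi$
suffice, so $\phi_j$ is $14$-Lipschitz. The angle between $\theta_1(t)$
and $\theta_2(t)$ is nondecreasing and at least $\pi(t\wedge1)$, so
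$|\phi_1(t)-\phi_2(t)|\ge|w_1-w_2|\vee t\ge D_s\vee t$.

For $t'\le t$, the distance $|\phi_j(t)-\phi_{3-j}(t')|$ is therefore at
least $(D_s\vee t)-14(t-t')$. Comparing norms, it is also at least
$t-t'$. Likewise, $\dist(\phi_j(t),\Gamma_s^{3-j})$ is at least
$D_s-14t$ and at least $t$. As $4\delta=1/15$, we get for all $t,t'\ge0$
\[
|\phi_1(t)-\phi_2(t')|\ge4\delta(D_s\vee t\vee t'),\qquad
\dist(\phi_j(t),\Gamma_s^{3-j})\ge4\delta(D_s\vee t).
\]

Let $X_j(t)=W^j(T^j_s+t^2)$. For $0<\epsilon\le b$, let $H$ be the event
that $|X_j(t)-\phi_j(t)|\le\delta(\epsilon\vee t)$ for $0\le t\le b$ and
$j=1,2$. Lemma~\ref{tube} gives $\Prob(H\mid\F_s)\ge c(\epsilon/b)^\alpha$
for some $c,\alpha$. On $H$, the last display and the triangle
inequality give
\begin{equation}\label{apart}
\dist\bigl(X_j(t),\,\Gamma^{3-j}_s\cup X_{3-j}[0,b]\bigr)\ge2\delta\epsilon
\qquad\text{if }t\le b\text{ and }D_s\vee t\ge\epsilon .
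\end{equation}

For (a), take $2\epsilon=e^{s+h}-e^s\ge h$ and $b=3\epsilon$. On $H$, each
$X_j$ first reaches the radius $r+2\epsilon=e^{s+h}$ at some
$t\in[\epsilon,3\epsilon]$. So \eqref{apart} gives
$D_{s+h}\ge2\delta\epsilon\ge\delta h$.

For (b), take $\epsilon=\delta h\le D_s$ and $b=60-r$. On $H$, the bound
\eqref{apart} holds for every $t\le b$, so no intersection is created.
Also, $X_j$ stays within distance $1$ of $\phi_j$, which runs inside
$B(0,4)\cup[0,z_j]$ and ends at $\phi_j(b)=z_j$. Hence $W^j$ reaches
$B(z_j,5)$ without leaving $U_j$, and $\sep$ occurs.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{seplemma}]
For integers $k\ge1$, let $S_k\in\F_{2^{-k}}$ be the event that, for some
multiple $s$ of $4^{-k}$ in $[0,2^{-k}]$, both $A_s(\og)$ and
$D_s\ge\delta4^{-k}$ hold. Applying (b) at the first such $s$, we get
\begin{equation}\label{Sk}
\Prob(S_k)\le C\,4^{\alpha k}\,\Prob(\sep).
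\end{equation}
Since $D_0>0$, the event $S_k$ is certain for large $k$. In particular
$q_1(\og)\ge\Prob(\sep)>0$ for every $\og$, and \eqref{markov} gives
$q_n(\og)>0$ for all $n$.

It also follows that either $S_1$ or one of the events
$S_{k+1}\setminus S_k$ occurs. Divide $[2^{-k-1},2^{-k}]$ into $2^{k-1}$
steps of length $4^{-k}$. On $A_1(\og)\setminus S_k$, the paths are
disjoint at the start of each step and have $D<\delta4^{-k}$ at its end.
By (a), this has conditional probability at most $(1-p)^{2^{k-1}}$ given
$\F_{2^{-k-1}}$, a $\sigma$-algebra containing $S_{k+1}$. Therefore, by
\eqref{Sk},
\[
q_1(\og)\le\Prob(S_1)+\sum_{k\ge1}(1-p)^{2^{k-1}}\,\Prob(S_{k+1})
\le C\,\Prob(\sep).\qedhere
\]
\end{proof}

\subsection{Avoiding the two balls}

Let $\z=(z_1,z_2)$. For $n\ge6$, let $R_n$ be the event that
$W^j[0,T^j_n]\cap U_{3-j}=\emptyset$ for $j=1,2$.

\begin{lemma}\label{poles}
If $n\ge6$, then $\Prob^{\z}(A_n\cap R_n)\ge\q_{n-2}/9$.
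\end{lemma}

\begin{proof}
We claim that, for $j=1,2$,
\begin{equation}\label{similar}
q_n(x_1,x_2)\le q_n(\z)\qquad\text{for all }x_1,x_2\in U_j .
\end{equation}
We may assume $x_1\ne x_2$. Take a similarity sending $(x_1,x_2)$ to
$\z$. Its ratio is at least $120/80=3/2$, and it sends the midpoint of
$x_1,x_2$, which lies in $B(0,70)$, to the origin. The image of $\ball_n$
thus contains the open ball of radius $\frac32(e^n-70)$ about the
origin. This contains $\ball_n$, because $e^n>210$. So the image paths
are Brownian motions from $\z$ run at least until they leave $\ball_n$,
which proves \eqref{similar}.

By (B1), a Brownian motion from $z_1$ hits $U_2$ with probability
$40/90$. Restart $W^1$ when it does so, and restart $W^2$ at time $0$.
Since $z_2\in U_2$, \eqref{restart} and \eqref{similar} give
\[
\Prob^{\z}\bigl(A_n\cap\{W^1[0,T_n^1]\cap U_2\ne\emptyset\}\bigr)
\le\tfrac49\,q_n(\z).
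\]
The same holds with the indices exchanged, so
$\Prob^{\z}(A_n\cap R_n)\ge q_n(\z)/9$. Finally, $\cball_2\subset U_1$,
so $q_n(\z)\ge\q_{n-2}$ by \eqref{scale} and \eqref{similar}.
\end{proof}

\subsection{The regeneration event}

Return to an initial pair $\og\in\state$. On $\sep$, let $\tau^j$ be the
first time after $\sigma^j$ at which $W^j$ is on $\p V_j$, and put
$Y^j(t)=W^j(\tau^j+t)$. By (B2), given the paths up to
$\sigma^1,\sigma^2$, the pair $(Y^1(0),Y^2(0))$ has a density $g\ge1/25$
with respect to the uniform probability on $\p V_1\times\p V_2$. For
$0<\eta\le1/25$, define
\[
G_\eta=\sep\cap\bigl\{\chi\le\eta/g(Y^1(0),Y^2(0))\bigr\}.
\]
The extra condition cancels the density. Thus
$\Prob(G_\eta)=\eta\,\Prob(\sep)$ and, given $G_\eta$, the processes
$Y^1,Y^2$ are independent Brownian motions started uniformly on
$\p V_1,\p V_2$. Write $A_n^Y,R_n^Y$ for the events $A_n,R_n$ with $Y$ in
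place of $W$. Our regeneration event is $G_\eta\cap R_n^Y$.

\begin{lemma}\label{regen}
For each $n\ge6$ there is a measure $\lambda_n$, independent of $\og$ and
$\eta$, with total mass $|\lambda_n|\ge\q_{n-2}/9$, such that for all
Borel sets $F$,
\[
\Prob\bigl(G_\eta\cap R_n^Y\cap A_n(\og)\cap\{\pi_{n-6}\og_n\in F\}\bigr)
=\eta\,\Prob(\sep)\,\lambda_n(F).
\]
\end{lemma}

\begin{proof}
On $\sep$, the set $\gamma^j\cup W^j[0,\tau^j]$ lies in $U_j$. These two
sets meet only at $0$, because $W^j[\sigma^j,\tau^j]\subset V_j$ misses
$U_{3-j}$. If $R_n^Y$ also occurs, then $Y^j$, stopped on $\p\ball_n$,
misses the set belonging to the other path. So, on $G_\eta\cap R_n^Y$,
the events $A_n(\og)$ and $A_n^Y$ coincide almost surely. Moreover,
$U_j\subset\ball_6$, so $\pi_{n-6}\og_n$ is a fixed function of
$(Y^1,Y^2)$. The identity therefore holds with
\[
\lambda_n(F)=\Prob\bigl(A_n^Y\cap R_n^Y\cap\{\pi_{n-6}\og_n\in F\}
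\bigm|G_\eta\bigr),
\]
which does not depend on $\og$ or $\eta$.

A Brownian motion from $z_j$ first hits $\p V_j$ at a uniform point, and
erasing initial pieces preserves $A_n\cap R_n$. Hence
$|\lambda_n|\ge\Prob^{\z}(A_n\cap R_n)$, and Lemma~\ref{poles} applies.
\end{proof}

\begin{proposition}\label{quasi}
If $\og\in\state$ and $1\le m\le n$, then
\begin{equation}\label{qm}
q_n(\og)\ge c\,q_m(\og)\,\q_{n-m-1}.
\end{equation}
\end{proposition}

\begin{proof}
Lemmas~\ref{seplemma} and~\ref{regen} give
$q_n(\og)\ge c\,q_1(\og)\,\q_{n-2}$ for $n\ge6$. This extends to
$1\le n<6$, since then $q_n(\og)\ge q_6(\og)\ge c\,q_1(\og)$. Now apply
this bound to $\og_{m-1}$, with $n-m+1$ in place of $n$, and use
\eqref{markov}.
\end{proof}

\section{Proof of Theorem \ref{main2}}\label{sec:renewal}

\subsection{Preliminary estimates}

Fix $\og\in\state$ and $n\ge6$, and write
$\hP=\Prob(\,\cdot\mid A_n(\og))$. By Lemma~\ref{regen},
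Lemma~\ref{seplemma} and \eqref{markov},
\[
\hP(G_\eta\cap R_n^Y)=\frac{\eta\,\Prob(\sep)\,|\lambda_n|}{q_n(\og)}
\ge c\,\eta\,\frac{q_1(\og)\,\q_{n-2}}{q_1(\og)\,\q_{n-1}}\ge c\,\eta .
\]
The left side is linear in $\eta$. Hence there is a universal
$\kappa\in(0,1/2]$ such that it equals $\kappa$ for a suitable
$\eta=\eta(\og,n)\le1/25$. We use this $\eta$ from now on.

Let $J$ be the scale at which regeneration is seen to fail. That is,
$J=6$ if $G_\eta$ fails, and $J=\infty$ on $G_\eta\cap R_n^Y$. Otherwise
$J$ is the least $m\in\{6,7,\dots,\lfloor n\rfloor,n\}$ for which $R_m^Y$
fails. Since $U_j\subset\ball_6$, we have $G_\eta\in\F_6$, and
$\{J=m\}\in\F_m$ for each finite value $m$. By Lemma~\ref{regen},
\begin{equation}\label{common}
\hP\{J=\infty,\ \pi_{n-6}\og_n\in F\}=\kappa\,\lambda_n(F)/|\lambda_n| .
\end{equation}

\begin{lemma}\label{tail}
There is a universal $C_1<\infty$ such that
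$\hE[e^{J/2}\mid J<\infty]\le C_1$.
\end{lemma}

\begin{proof}
Let $m$ be an integer with $6\le m<n$. If $m<J<\infty$, then some $W^j$
visits $B(0,70)$ between $T^j_m$ and $T^j_n$. Given $\F_m$, each path
does so with probability at most $70e^{-m}$. Restart that path at the
first such visit, and the other at its first visit to $\p\ball_m$. By
\eqref{restart}, \eqref{scale} and \eqref{qm},
\[
\Prob\bigl(A_n(\og)\cap\{m<J<\infty\}\bigr)
\le q_m(\og)\cdot140e^{-m}\cdot\q_{n-m}\le Ce^{-m}q_n(\og).
\]
Thus $\hP\{m<J<\infty\}\le Ce^{-m}$ for all integers $m\ge6$. Since
$\hP\{J<\infty\}=1-\kappa\ge1/2$, the lemma follows.
\end{proof}

\subsection{The renewal inequality}

\begin{proof}[Proof of Theorem~\ref{main2}]
Fix $k\ge0$ and a Borel set $F$. For $n\ge0$, let
\[
f_n(\og)=\bigl(\pi_k\mu_n(\og)\bigr)(F),\qquad
I_n=\Bigl[\inf_{\state}f_n,\ \sup_{\state}f_n\Bigr].
\]
With $\hP=\Prob(\,\cdot\mid A_n(\og))$ as before, the Markov property
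gives
\begin{equation}\label{cond}
\hP\{\pi_k\og_n\in F\mid\F_m\}=f_{n-m}(\og_m)\in I_{n-m},
\qquad 0\le m\le n .
\end{equation}
Taking expectations shows that the intervals $I_n$ decrease with $n$.

Suppose $n\ge k+6$. Then $\pi_k\og_n$ is a function of $\pi_{n-6}\og_n$,
so by \eqref{common} the number $a=\hP\{J=\infty,\ \pi_k\og_n\in F\}$
does not depend on $\og$. Applying \eqref{cond} on each of the finitely
many events $\{J=m\}$, $m<\infty$, we obtain
\[
f_n(\og)=a+(1-\kappa)\,\hE\bigl[f_{n-J}(\og_J)\bigm|J<\infty\bigr].
\]
Write the same identity for a second pair $\og'$. Realize the two
conditional expectations independently, with failure scales
$J,J'\in[6,n]$. Both integrands lie in $I_{n-(J\vee J')}$, so
\begin{equation}\label{renewal}
|f_n(\og)-f_n(\og')|\le(1-\kappa)\,\E\bigl[\,|I_{n-(J\vee J')}|\,\bigr],
\end{equation}
where $|I|$ is the length of $I$.

Choose $\beta\in(0,1/2]$ with $(1-\kappa)C_1^{4\beta}\le1$. By
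independence, Jensen's inequality and Lemma~\ref{tail},
\[
(1-\kappa)\,\E\bigl[e^{\beta(J\vee J')}\bigr]
\le(1-\kappa)\,\E[e^{\beta J}]\,\E[e^{\beta J'}]
\le(1-\kappa)\,C_1^{4\beta}\le1 .
\]
The bound
\[
|I_n|\le e^{-\beta(n-k-6)}
\]
is trivial for $0\le n\le k+6$. If it holds for all $n\le N$, where
$N\ge k+6$, then \eqref{renewal} and the choice of $\beta$ extend it to
all $n\le N+6$. So it holds for all $n$.

Let $\nu_k(F)$ be the point common to all the intervals $I_n$. Then
$|f_n(\og)-\nu_k(F)|\le e^{-\beta(n-k-6)}$. This is uniform in $F$, so
$\nu_k$ is a probability measure and the theorem follows.
\end{proof}

\section{Invariant measure}\label{sec:inv}

\begin{proof}[Proof of Theorem~\ref{main1}]
\emph{The measure $\nu$.}
For $n>k$, (B2) gives $\pi_k\mu_n(\og)\ll\pi_k\wiener$. Hence
$\nu_k\ll\pi_k\wiener$. Convergence in variation also shows that
$\pi_k\nu_l=\nu_k$ for $k\le l$, and that $\nu_k$ is carried by pairs of
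disjoint curves avoiding $0$. Kolmogorov's extension theorem gives a
random sequence of pairs, with laws $\nu_1,\nu_2,\dots$, in which the
$k$th pair is the image under $\pi_k$ of the next. So the next pair
arises by prefixing to each curve a piece that lies in $\ball_{-k}$
except for its last point. Provided the total durations are finite,
these pieces join into two continuous curves from $0$, which form an
element of $\state$. Its law $\nu$ satisfies $\pi_k\nu=\nu_k$ for all
$k\ge0$. Thus $\nu$ is a $\wiener$-probability measure satisfying
\eqref{mainnu}.

To bound the durations, let $1\le m\le n-1$ and restart both paths on
$\p\ball_{m+1}$. By (B2) and \eqref{qm},
\[
\E[T^j_{m+1}-T^j_m;A_n(\og)]\le q_m(\og)\,e^{2m+2}\,\q_{n-m-1}
\le Ce^{2m}q_n(\og).
\]
For integers $n>k$, sum over $m=n-k,\dots,n-1$ and multiply by $e^{-2n}$.
This shows that each curve has mean duration at most $C$ under
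$\pi_k\mu_n(\og)$. By truncation the bound passes to $\nu_k$. It is
uniform in $k$, so monotone convergence shows that the total durations
are almost surely finite.

\smallskip
\emph{The function $Q$.}
For $s,k\ge0$, let $q_{s,k}(\og)$ be the probability that $A_s(\og)$
occurs and neither Brownian motion hits $\cball_{-k}$. This depends only
on $\pi_k\og$, since the erased parts lie in $\cball_{-k}$. By (B1),
$0\le q_s-q_{s,k}\le2e^{-k}$. Now
$q_{n+s}(\og)/q_n(\og)=\mu_n(\og)[q_s]$ by \eqref{markov}, so
Theorem~\ref{main2} with $k=n/2$ gives
\begin{equation}\label{ratio}
\Bigl|\frac{q_{n+s}(\og)}{q_n(\og)}-\nu[q_s]\Bigr|\le Ce^{-\beta n/2}.
\end{equation}
Letting $n\to\infty$, we see that $\nu[q_{s+t}]=\nu[q_s]\,\nu[q_t]$. As
$\nu[q_s]$ is positive and nonincreasing in $s$, it equals $e^{-\xi's}$
for some $\xi'\in[0,\infty)$.

Put $Q_n(\og)=e^{\xi'n}q_n(\og)$. For $n\ge1$ and $0\le s\le1$, both terms
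on the left of \eqref{ratio} are at least $c$, by \eqref{qm}. Hence
\[
|\log Q_{n+s}(\og)-\log Q_n(\og)|\le Ce^{-\beta n/2}.
\]
Summing, $Q_n(\og)$ has a limit $Q(\og)\in(0,\infty)$, and
\[
|\log Q_n(\og)-\log Q(\og)|\le Ce^{-\beta n/2},\qquad n\ge1.
\]
Taking $n=1$ gives $c\,q_1\le Q\le C\,q_1$, so $Q$ is bounded. By
\eqref{qm}, $c\,q_1(\og)\,\q_n\le q_n(\og)\le\q_n$, and therefore
$\xi'=\xi$. This proves \eqref{mainQ}, after replacing $\beta$ by
$\beta/2$.
\end{proof}

\begin{remark}
The measure $\nu$ is the unique probability measure on $\state$ that is
preserved by extending the paths and conditioning on non-intersection.
Indeed, let $\psi(\og)=\Prob(A_s(\og)\cap\{\pi_l\og_s\in F\})$. As above,
$\psi$ is within $2e^{-k}$ of a function of $\pi_k\og$ for every
$k\ge l$. Letting $n\to\infty$ in
\[
\mu_n(\og)[\psi]=\frac{q_{n+s}(\og)}{q_n(\og)}\,
\bigl(\pi_l\mu_{n+s}(\og)\bigr)(F)
\]
gives $\nu[\psi]=e^{-\xi s}\,(\pi_l\nu)(F)$. This is the invariance,
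since a measure on $\state$ is determined by its projections.
Conversely, an invariant measure is, for every $n$, a mixture of the
measures $\mu_n(\og)$. By \eqref{mainnu}, it has the same projections as
$\nu$.
\end{remark}

\end{document}
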